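# Random Product Codes over Noisy Channels: Capacity and the Near-Optimality of Random Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that products of random linear codes achieve the capacity of every symmetric channel over a prime field, including every binary memoryless symmetric channel. The number of components and their rates are arbitrary constants, and the block error probability under maximum-likelihood decoding decays exponentially in the block length. Capacity is also achieved when the parity-check matrix is the Kronecker product of two random matrices. Such results were previously known for erasure channels. The proof splits the competing codewords by Hamming weight. Light codewords are controlled by minimum distance or by counting low-rank matrices. Heavy codewords are controlled by a comparison theorem: for any additive noise, uniformly random components convey almost as much information as the best possible components.

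## I. Introduction

The subject of this paper is the maximum-likelihood (ML) performance of product codes. We bring together two lines of work: (i) codes built from tensor products [1]–[3] and (ii) entropy inequalities for sums of random vectors [4]–[6].

The product of two linear codes consists of the matrices whose columns lie in the first code and whose rows lie in the second. Elias [1] introduced it in 1954. Its generator matrix is the Kronecker product of the component generator matrices. Wolf [2] studied the dual construction, in which the parity-check matrices are multiplied. We call the latter the *check product*.

The entropy inequalities concern a random vector whose entropy barely grows when an independent copy is subtracted from it. Over a prime field, such a vector is close, in an entropic sense, to uniform on a coset of a subspace [5], [6].

### A. Motivations

A random linear code achieves the capacity of a symmetric channel. Does the product of two random linear codes do the same? Pfister, Sprumont and Zémor [3] recently answered this question for erasure channels. To our knowledge it has remained open for channels that make errors, including the binary symmetric channel (BSC).

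Consider two components of rate $0.7$ on a BSC with crossover probability $0.11$. The product has rate $0.49$, below the capacity of about $0.50$. Yet no row or column can be decoded on its own. The usual random coding argument does not apply either, because the probability that a matrix is a codeword depends strongly on its rank.

### B. Main Contributions

There are three main results.

Firstly, we prove that random components are almost optimal (Theorem 3 and Corollary 6). For $n\times n$ arrays, replacing any two components by random ones lowers the expected mutual information by at most $O(n^{3/2})$. The noise may have arbitrary memory.

Secondly, we show that the product of any fixed number of random linear codes achieves capacity (Theorem 9). The component lengths may grow at unrelated speeds.

Finally, we show that the check product of two random linear codes of equal length achieves capacity (Theorem 10).

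### C. Related Work

Our starting point is the work of Tan, Balzano and Draper [7] on rank minimization over finite fields. They take union bounds over low-rank matrices. For sparse measurements, they separate the few competitors near the truth from the many distant ones, which even a sparse measurement tends to expose. We use both ideas. In our setting the distant competitors must first be reduced to a short list, and this is the purpose of the comparison theorem.

The closest earlier result is [3]. Hązła, Samorodnitsky and Sberlo [8] convert erasure performance into BSC performance, but only up to the cutoff rate, which is about $0.30$ in the example above. See Table I.

**Table I. Comparison with earlier results**

| Work | Codes | Channels | Rates |
|---|---|---|---|
| [3] | Products of two random codes, and their duals | Erasure | Up to capacity |
| [8] | Codes that perform well on erasures | BSC | Up to the cutoff rate |
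| [9], [10] | Reed–Muller | Binary memoryless symmetric | Up to capacity |
| This paper | Products of $t$ random codes; check products of two | Symmetric, prime alphabet | Up to capacity |

Several other ingredients are borrowed. Lemma 7 adapts the nesting arguments of Reeves and Pfister [9] and Abbe and Sandon [10]. Products of Reed–Muller codes are also studied in [11]. The Freiman–Ruzsa theorem was applied to Reed–Muller codes in [12].

Revealing a few observations to remove correlations is a device of Montanari [13], and our column-by-column replacement is in the spirit of the interpolation method [14]. Lemma 5 uses the proof of the entropic Balog–Szemerédi–Gowers lemma [4], [5]. The role of large distance in sharpening decoding thresholds goes back to Tillich and Zémor [15]. Step 1 of Appendix C is a weak form of the robustness theorems in [16], [17].

### D. Outline of Paper

Section II sets up the problem, and Section III gives the converse. Section IV proves the comparison theorem, which Section V applies to the two ensembles. Section VI contains the capacity theorems, and Section VII concludes. Three longer proofs appear in the appendices.

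## II. Problem Setup and Model

### A. Notation

Unless stated otherwise, $q$ is a fixed prime. Entropies and $\log$ are to base $q$. For a subspace $U$, the coset of $x$ is written $x\bmod U$.

Let $V_n(\delta)$ be the number of vectors in $\mathbb F_q^n$ of Hamming weight at most $\delta n$. Then $V_n(\delta)\le q^{\varphi(\delta)n}$, where $\varphi(\delta)\to0$ as $\delta\to0$.

When an entropy involves random code matrices or random test vectors, it is computed for fixed values of these objects, and $\mathbb E$ averages over them. The abbreviation w.h.p. means with probability tending to one over the choice of the code.

### B. System Model

A *symmetric channel* is specified by a pair $(Z,S)$, with $Z\in\mathbb F_q$, that is independent of the input. On input $x$ the output is $Y=(x+Z,S)$. The pair is drawn afresh for each use, and the capacity is
$$C=1-H(Z\mid S).$$
Every binary memoryless symmetric channel has this form, with $x+Z$ the hard decision and $S$ the magnitude of the log-likelihood ratio.

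Call the channel *regular* if $S$ takes finitely many values and $P(z\mid s)>0$ for all $z,s$. Every symmetric channel can be degraded to a regular one with an arbitrarily small loss of capacity. To do so, quantize the vector $P(\cdot\mid S)$ and, with small probability, replace $x+Z$ by a uniform symbol. We therefore take $S$ to be finite-valued in all proofs.

Fix rates $R_i\in(0,1)$. Let all lengths $n_i$ tend to infinity, with $k_i/n_i\to R_i$.

**Definition 1.** Fix $t\ge2$. Let $G_i\in\mathbb F_q^{n_i\times k_i}$, $1\le i\le t$, be independent and uniform, with column spaces $\mathscr C_i$. The *random product code* is $\mathscr C_1\otimes\cdots\otimes\mathscr C_t$. Its length is $N=\prod_i n_i$ and its design rate is $R=\prod_iR_i$.

**Definition 2.** Let $t=2$, $n_1=n_2=n$ and $m_i=n-k_i$. Let $H_i\in\mathbb F_q^{m_i\times n}$ be independent and uniform, with kernels $\mathscr C_i$. The *random check product* is
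$$\{X\in\mathbb F_q^{n\times n}:H_1XH_2^T=0\}=\mathscr C_1\otimes\mathbb F_q^n+\mathbb F_q^n\otimes\mathscr C_2 .$$
Its length is $N=n^2$ and its design rate is $R=1-(1-R_1)(1-R_2)$.

In both ensembles, the Gilbert–Varshamov union bound gives a constant $\delta_0>0$ such that, w.h.p., every $\mathscr C_i$ has dimension $k_i$ and minimum distance greater than $\delta_0n_i$.

### C. Problem Statement

A uniform codeword $X$ of $\mathscr C$ is transmitted and $Y$ is received. From now on $Z$ and $S$ also denote the arrays of noise symbols and states. Let $P_e(\mathscr C)$ be the block error probability of ML decoding. We ask whether $P_e(\mathscr C)\to0$ w.h.p. whenever $R<C$. An intermediate quantity is the *equivocation* $H(X\mid Y)$.

### D. Random Vectors with Small Doubling

For a random vector $X$ with an independent copy $X'$, put
$$\sigma(X):=H(X-X')-H(X).$$
We write $\sigma(X\mid Q)$ for the average of $\sigma$ over the conditional laws of $X$ given $Q$.

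**Lemma 1 (Gowers, Green, Manners and Tao [5], [6]).** *There is a constant $K$, depending only on $q$, with the following property. For every $d$ and every random vector $X\in\mathbb F_q^d$, there is a subspace $U$ such that the nonnegative numbers*
$$e_1:=H(X\bmod U),\qquad e_2:=\dim U-H(X\mid X\bmod U)$$
*satisfy $e_1+e_2\le K\sigma(X)$.*

The cited papers use the distance $d[X;Y]=H(X-Y)-\frac12H(X)-\frac12H(Y)$, evaluated for independent $X$ and $Y$. They prove that some uniform variable $u$ on a subgroup $U$ satisfies $d[X;u]\le O(q^3)\,d[X;Y]$. Lemma 1 follows because $d[X;X]=\sigma(X)$ and $d[X;u]=(e_1+e_2)/2$.

## III. A Necessary Condition for Reliable Decoding

**Proposition 2 (Converse).** *If $R>C$, then in either ensemble $P_e(\mathscr C)\ge1-C/R-o(1)$ w.h.p.*

*Proof.* The dimension is $(R+o(1))N$ w.h.p., while $I(X;Y)\le CN$. Apply Fano's inequality. ∎

The restriction to prime fields is also needed. Let $q=4$ and let $Z$ be uniform on the subfield $\mathbb F_2$, so that $C=1/2$. By counting dimensions over $\mathbb F_2$, every linear code of rate $0.6$ contains a nonzero binary word. The product of two such codes thus contains a nonzero binary word, which the channel cannot distinguish from zero. Hence $P_e\ge1/2$, although the rate is only $0.36$.

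## IV. Uniformly Random Components: A Comparison Theorem

**Theorem 3 (Comparison).** *Let $M\in\mathbb F_q^{d\times k}$, $Z\in\mathbb F_q^{d\times n}$ and a finite-valued $S$ have any joint distribution. Let $V\in\mathbb F_q^{k\times n}$ be uniform and independent of them. For every fixed $A\in\mathbb F_q^{k\times n}$,*
$$\mathbb E\,H(MV+Z\mid S)\ \ge\ H(MA+Z\mid S)-\kappa d\sqrt n,\qquad \kappa:=9K+5 .$$

The entropies can be as large as $dn$, so the loss is of lower order. The idea is as follows. Once a few random combinations of the columns of $M$ are revealed, a fresh combination $Mv$ is nearly uniform on a coset of some subspace. Every other combination $Ma$ is nearly determined modulo that subspace, so it cannot be much more informative.

In the next two lemmas, $v,v',w$ are independent uniform vectors in $\mathbb F_q^k$.

**Lemma 4 (Replacing one column).** *For any joint law of $M$ and $z\in\mathbb F_q^d$, and any $a\in\mathbb F_q^k$,*
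$$H(Ma+z)-\mathbb E H(Mv+z)\le 3K\,\mathbb E\sigma(Mv)+2\,\mathbb E I(Mv;Mv')+\mathbb E I(Mv;z).$$

*Proof.* Fix $v$, and let $U,e_1,e_2$ be given by Lemma 1 for $Mv$. Given $M(v+v')$, the coset $Mv'\bmod U$ is a function of $Mv\bmod U$. Hence, for each $v'$,
$$H(Mv'\bmod U)\le I\big(Mv';M(v+v')\big)+e_1 .$$
Write $Ma=M(v'+a)-Mv'$. Both $v'$ and $v'+a$ are uniform, so averaging over $v'$ gives
$$H(Ma\bmod U)\le 2e_1+2\,\mathbb E_{v'}I\big(Mv';M(v+v')\big).\tag{1}$$
Also,
$$H(Ma+z)\le\dim U+H(z\bmod U)+H(Ma\bmod U).\tag{2}$$

To bound $H(Mv+z)$ from below, note that $H((Mv+z)\bmod U)\ge H(z\bmod U)-e_1$. Moreover,
$$\begin{aligned}H\big(Mv+z\mid (Mv+z)\bmod U\big)&\ge H(Mv\mid z,\ Mv\bmod U)\\&\ge H(Mv)-I(Mv;z)-e_1\\&=\dim U-e_2-I(Mv;z).\end{aligned}$$
Adding these two bounds gives
$$H(Mv+z)\ge\dim U+H(z\bmod U)-e_1-e_2-I(Mv;z).\tag{3}$$

Subtract (3) from (2), insert (1), and use $3e_1+e_2\le3K\sigma(Mv)$. Finally, average over $v$, noting that $v'$ and $v+v'$ are independent and uniform. ∎

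**Lemma 5 (Small doubling).** *For any law of $M$,*
$$\mathbb E\,\sigma(Mv\mid Mw)\le3\,\mathbb E I(Mv;Mv').$$

*Proof.* Fix $v,w$. Put $A=Mv$, $B=M(w-v)$ and $W=A+B=Mw$. Let $(A_1,B_1)$ and $(A_2,B_2)$ be conditionally independent copies of $(A,B)$ given $W$. Their joint entropy is $2H(A,B)-H(W)$.

The vector $D=A_1-A_2=B_2-B_1$ is a function of $(A_1,A_2)$ and also of $(B_1,B_2)$. Therefore
$$H(D)\le I(A_1,A_2;B_1,B_2)\le 2I(A;B)+H(W).$$
It follows that
$$\sigma(A\mid W)=H(D\mid W)-H(A\mid W)\le2I(A;B)+I(A;W)+H(W)-H(A).$$
On averaging, the last two terms cancel. Each of $(v,w-v)$ and $(v,w)$ is a pair of independent uniform vectors, which gives the claim. ∎

*Proof of Theorem 3.* Let $p=\lceil\sqrt n\rceil$. Draw further independent uniform vectors $w_1,w_2,\dots$, and put $P_\tau=(Mw_1,\dots,Mw_\tau)$. Let $V^{(j)}$ have the first $j$ columns of $V$ and the last $n-j$ columns of $A$. Define
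$$F_j:=\frac1p\sum_{\tau=1}^p\mathbb E\,H(MV^{(j)}+Z\mid S,P_\tau).$$

Fix $j\ge1$ and the first $j-1$ columns of $V$. Let $a$ and $z$ be the $j$th columns of $A$ and $Z$. Let $Q$ consist of $S$ and all columns of $MV^{(j)}+Z$ except the $j$th. By the chain rule, the contribution to $F_{j-1}-F_j$ is
$$\frac1p\sum_{\tau=1}^p\mathbb E\big[H(Ma+z\mid Q,P_\tau)-H(Mv+z\mid Q,P_\tau)\big].\tag{4}$$

Set $h_\tau=\mathbb EH(Mv\mid Q,P_\tau)$ and $g_\tau=\mathbb EH(z\mid Q,P_\tau)$. Both lie in $[0,d]$. A fresh test vector has the same law as $w_{\tau+1}$, so
$$\mathbb EI(Mv;Mv'\mid Q,P_\tau)=h_\tau-h_{\tau+1},\qquad \mathbb EI(Mv;z\mid Q,P_\tau)=g_\tau-g_{\tau+1}.$$
Lemma 5, applied given each value of $(Q,P_{\tau-1})$ with $w=w_\tau$, yields
$$\mathbb E\,\sigma(Mv\mid Q,P_\tau)\le3(h_{\tau-1}-h_\tau).$$

Now apply Lemma 4 given each value of $(Q,P_\tau)$. All three error terms telescope in $\tau$, so (4) is at most $(9K+3)d/p$. Summing over $j$ gives
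$$F_0-F_n\le(9K+3)d\sqrt n .$$
Conditioning reduces entropy, so $F_n\le\mathbb EH(MV+Z\mid S)$. Since $H(P_\tau)\le pd\le2d\sqrt n$, we also have $F_0\ge H(MA+Z\mid S)-2d\sqrt n$. The theorem follows. ∎

**Corollary 6 (Comparison for arrays).** *Let $M\in\mathbb F_q^{k_1\times\cdots\times k_t}$, $Z\in\mathbb F_q^{n_1\times\cdots\times n_t}$ and a finite-valued $S$ have any joint law. Let $A_i$ be fixed $n_i\times k_i$ matrices, and let $V_i$ be independent uniform matrices of the same sizes. With $N=\prod_in_i$,*
$$\mathbb EH\big((V_1\otimes\cdots\otimes V_t)M+Z\mid S\big)\ge H\big((A_1\otimes\cdots\otimes A_t)M+Z\mid S\big)-\kappa N\sum_i n_i^{-1/2}.$$

*Proof.* Replace the $A_i$ one at a time. At step $i$, fix the other matrices and apply them to $M$. Flatten the result to a matrix with $k_i$ columns and $N/n_i$ rows, and use Theorem 3. ∎

## V. Uniformly Random Components: The Equivocation

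By Corollary 6, it suffices to exhibit one good choice of components. This choice needs neither large distance nor small block error probability.

**Lemma 7 (A benchmark of fixed length).** *Consider either construction, with $R<C$, and let $\varepsilon>0$. There are an integer $\ell$ and linear codes $\mathscr B_i\subseteq\mathbb F_q^\ell$, with $\dim\mathscr B_i>R_i\ell$, whose product (respectively, check product) $\mathscr B$ has the following property. Each coordinate has an estimator, based on the channel output, that errs with probability at most $\varepsilon$ whichever codeword of $\mathscr B$ is sent.*

The proof uses Reed–Muller components and is given in Appendix A.

**Proposition 8 (Vanishing equivocation).** *If $R<C$, then $\mathbb E\,H(X\mid Y)=o(N)$ in both ensembles.*

*Proof.* Fix $\varepsilon\in(0,1/2)$. Take the direct sum of $\lfloor n_i/\ell\rfloor$ copies of $\mathscr B_i$ and pad it with zeros to length $n_i$. For large $n_i$ it has a subcode $\mathscr C_i^\circ$ of dimension $k_i$. Let $\mathscr C^\circ$ be the product or check product of these subcodes, with input $X^\circ$ and output $Y^\circ$.

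All but $o(N)$ coordinates lie in complete tiles of side $\ell$. On each such tile, $X^\circ$ restricts to a word of $\mathscr B$. Applying Fano's inequality to each coordinate gives
$$H(X^\circ\mid Y^\circ)\le\psi(\varepsilon)N+o(N),\tag{5}$$
where $\psi(\varepsilon)\to0$ as $\varepsilon\to0$.

For a product code, write $X=(G_1\otimes\cdots\otimes G_t)M$ with $M$ uniform. Then
$$H(X\mid Y)\le H(M\mid Y)=\prod_ik_i+H(Z\mid S)-H(X+Z\mid S).$$
Equality holds when the generator matrices are injective, as they are for $\mathscr C^\circ$.

For a check product, $X+Z$ is uniform on the coset of $Z$. Thus $Y$ carries the same information about $Z$ as $S$ and the syndrome do, and
$$H(X\mid Y)=H(Z\mid S)-H(H_1ZH_2^T\mid S).$$

Apply Corollary 6 to the last term in each formula. In the second case the noise array plays the role of $M$, the additive term is zero, and the output has size $m_1\times m_2$. In both cases,
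$$\mathbb EH(X\mid Y)\le H(X^\circ\mid Y^\circ)+o(N).$$
Use (5) and let $\varepsilon\to0$. ∎

## VI. Uniformly Random Components: The Block Error Probability

### A. Sufficient Conditions for Reliable Decoding

**Theorem 9 (Achievability for products).** *Fix a symmetric channel over a prime field, an integer $t\ge2$, and rates with $R_1\cdots R_t<C$. There is $c>0$ such that, w.h.p., the random product code satisfies*
$$P_e(\mathscr C)\le e^{-cN}.$$

**Theorem 10 (Achievability for check products).** *Fix a symmetric channel over a prime field and rates with $1-(1-R_1)(1-R_2)<C$. There is $c>0$ such that, w.h.p., the random check product satisfies*
$$P_e(\mathscr C)\le e^{-cn}.$$

Both thresholds match Proposition 2. The orders $N$ and $n$ in the exponents are also best possible on the BSC. There, a codeword of weight $w$ forces $P_e\ge e^{-O(w)}$, and a check product has nonzero codewords supported on a single row.

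Theorem 10 can also be read as a statement about sensing. An $n\times n$ matrix $Z$ with i.i.d. entries of entropy $h$ can be recovered from the $m_1m_2$ rank-one measurements $H_1ZH_2^T$ as soon as $\lim m_1m_2/n^2>h$. The Kronecker structure costs nothing to first order.

### B. Splitting by Hamming Weight

Degrading the channel cannot lower $P_e$, so we assume that it is regular. By symmetry we may suppose that the zero word is sent. For a coordinate $j$, a set of coordinates $T$ and a word $x$, define
$$\Lambda_j(a):=\log\frac{P(Z_j-a\mid S_j)}{P(Z_j\mid S_j)},\qquad \Lambda_T(x):=\sum_{j\in T}\Lambda_j(x_j).$$
We omit $T$ when it contains all coordinates. Regularity gives a constant $b>0$ with $|\Lambda_j(a)|\le b$.

An error requires a nonzero codeword $x$ with $\Lambda(x)\ge0$. For $\beta>0$, let $\mathcal E_{\rm light}$ be the event that such a codeword exists with weight at most $\beta N$. Let $\mathcal E_{\rm heavy}$ be the event that one exists with larger weight. Then
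$$P_e(\mathscr C)\le\mathbb P(\mathcal E_{\rm light})+\mathbb P(\mathcal E_{\rm heavy}),\tag{6}$$
where the probabilities are over the noise.

The *$\theta$-erased channel* erases each output independently with probability $\theta$. It is equivalent to a symmetric channel with one extra state, in which the noise is uniform. Its capacity is $(1-\theta)C$.

**Lemma 11 (Heavy codewords).** *Fix a regular channel with $C>0$, and $\theta,\beta\in(0,1)$. There are $\gamma,c>0$ such that the following holds for large $N$. Every linear code of length $N$ with equivocation at most $\gamma N/2$ on the $\theta$-erased channel satisfies $\mathbb P(\mathcal E_{\rm heavy})\le e^{-cN}$.*

The proof, in Appendix B, sets aside a sparse random set of coordinates. The other coordinates leave a short list of candidates, and the sparse set rejects the heavy ones.

**Lemma 12 (Light codewords).** *Fix a regular channel with $R_1,R_2<C$. There are $\beta\in(0,1)$ and $c>0$ such that, w.h.p., the random check product satisfies $\mathbb P(\mathcal E_{\rm light})\le e^{-cn}$.*

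This is proved in Appendix C by counting low-rank matrices.

*Proof of Theorems 9 and 10.* For the product code take $\beta=\delta_0^t$. Minimum distances multiply, so $\mathcal E_{\rm light}$ is empty w.h.p. For the check product we have $R_i\le R<C$, and we take $\beta$ from Lemma 12.

Choose $\theta\in(0,1)$ with $R<(1-\theta)C$, and take $\gamma$ from Lemma 11. By Proposition 8 and Markov's inequality, the equivocation on the $\theta$-erased channel is at most $\gamma N/2$ w.h.p. Lemma 11 and (6) complete the proof. ∎

## VII. Discussion and Conclusion

Imposing a product structure on a random linear code does not lower its ML threshold on any symmetric channel over a prime field. The proof never computes the weight distribution of the product. Instead, it transfers small equivocation from a structured code with poor distance to the random ensemble, whose distance properties then give small block error probability.

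Two questions remain. The first is whether these ensembles can be decoded efficiently near capacity, which our arguments do not address. The second is whether Theorem 10 extends to three or more components. Corollary 6 and Lemma 11 apply to any number of components, but our treatment of light codewords uses matrix rank and is specific to two.

## Appendix A: Proof of Lemma 7

Let $\mathrm{RM}(r,m)$ be the code of polynomial functions on $\mathbb F_q^m$ of total degree at most $r$. Its rate is the probability that a sum of $m$ independent uniform variables on $\{0,\dots,q-1\}$ is at most $r$.

Choose $R_i'\in(R_i,1)$ whose design rate $R'$ is still below $C$. By the central limit theorem, there are degrees $r_i=r_i(m)$ such that the rate of $\mathrm{RM}(r_i,m+u)$ tends to $R_i'$ for every fixed $u$.

Let $\mathscr D$ be the product or check product of the codes $\mathrm{RM}(r_i,m)$. Its coordinates are indexed by $\Omega=(\mathbb F_q^m)^t$. It is invariant under translations and under $\mathrm{GL}_m(\mathbb F_q)^t$. For large $m$ its rate is at most $(R'+C)/2$.

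*Step 1: A weak estimator.* Send a uniform $X\in\mathscr D$, and write $Y_{\sim j}$ for all outputs except the $j$th. Each $X_j$ is uniform. The chain rule, data processing and transitivity give
$$\dim\mathscr D\ge I(X;Y)=\sum_j\big[C-I(Y_j;Y_{<j})\big]\ge|\Omega|\big[C-I(X_0;Y_{\sim0})\big].$$
Hence $I(X_0;Y_{\sim0})\ge(C-R')/2$.

Relative entropy in nats is at most the $\chi^2$ divergence. By Parseval's identity, there is therefore a $q$th root of unity $\omega\ne1$ for which $f(y):=\mathbb E[\omega^{X_0}\mid Y_{\sim0}=y]$ satisfies
$$\mu:=\mathbb E|f|^2\ge\mu_0:=\frac{(C-R')\ln q}{2(q-1)}.$$
Since $q$ is prime, $\omega$ is primitive.

Adding a codeword $x$ to the received symbols multiplies $f$ by $\omega^{x_0}$. Thus, when $x$ is sent, $f=\omega^{x_0}g$, where $g$ is a fixed function of the pairs $(Z_j,S_j)$, $j\ne0$. We have $|g|\le1$ and $\mathbb Eg=\mathbb E[\omega^{-X_0}f]=\mu$. Also, $g$ is invariant under $\mathrm{GL}_m(\mathbb F_q)^t$.

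*Step 2: A small subarray has little influence.* Write $g=\sum_{J\subseteq\Omega\setminus\{0\}}g_J$ for the orthogonal Efron–Stein decomposition. Fix a subspace $E_0\subset\mathbb F_q^m$ of codimension $s$. Let $g_0$ be the conditional expectation of $g$ given the pairs indexed by $E_0^t$. For uniform $\pi\in\mathrm{GL}_m(\mathbb F_q)^t$, invariance gives
$$\mathbb E|g_0-\mu|^2=\sum_{\emptyset\ne J\subseteq E_0^t}\|g_J\|_2^2=\sum_{J\neq\emptyset}\|g_J\|_2^2\,\mathbb P(\pi J\subseteq E_0^t)\le q^{-s}.\tag{7}$$
For the last step, note that each nonempty $J$ contains a point with a nonzero component. The image of that component lies in $E_0$ with probability at most $q^{-s}$.

*Step 3: Averaging.* Put $m'=m+(L-1)s$ and $\mathscr B_i=\mathrm{RM}(r_i,m')$. Write
$$\mathbb F_q^{m'}=E_0\oplus E_1\oplus\cdots\oplus E_L,\qquad \dim E_l=s\quad(1\le l\le L).$$
Identify each $E_0\oplus E_l$ linearly with $\mathbb F_q^m$, keeping $E_0$ fixed. Any $x\in\mathscr B$ restricts to a word of $\mathscr D$ on each subarray $(E_0\oplus E_l)^t$.

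Apply $f$ to these $L$ subarrays and average. The result is $\omega^{x_0}\bar g$, where $\bar g$ is an average of $L$ copies of $g$. Two subarrays meet exactly in $E_0^t$, so the covariance of two copies is the left side of (7). Therefore
$$\mathbb E|\bar g-\mu|^2\le 1/L+q^{-s}.$$
Rounding to the nearest point $\mu\omega^a$ recovers $x_0$ whenever $|\bar g-\mu|<\mu\sin(\pi/q)$. By Chebyshev's inequality, the error probability is at most
$$\frac{1/L+q^{-s}}{\mu_0^2\sin^2(\pi/q)}.$$

Choose $L$ and $s$ to make this at most $\varepsilon$. Then choose $m$ large enough that each $\mathscr B_i$ has rate above $R_i$, and put $\ell=q^{m'}$. Translation gives an estimator for every other coordinate. ∎

## Appendix B: Proof of Lemma 11

Define
$$B:=\max_{a\ne0}\mathbb E\,q^{\Lambda_j(a)/2}=\max_{a\ne0}\sum_{s,z}P(s)\sqrt{P(z\mid s)P(z-a\mid s)}.$$
By Cauchy–Schwarz, $B\le1$. Equality would make every $P(\cdot\mid s)$ invariant under a nonzero shift. As $q$ is prime, these laws would be uniform, contradicting $C>0$. Thus $0<B<1$. Define $\gamma>0$ by $q^{-3\gamma}=B^{\theta\beta/2}$.

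Let $T$ contain each coordinate independently with probability $\theta$, independently of the noise. Put
$$\Psi:=\log\sum_{x\in\mathscr C}q^{\Lambda_{T^c}(x)}.$$
The posterior probability of the transmitted word, when $T$ is erased, is $q^{-\Psi}$. So $\mathbb E\Psi$ is the equivocation on the $\theta$-erased channel, and $\mathbb E\Psi\le\gamma N/2$.

Changing one of the independent triples $(Z_j,S_j,\mathbf 1\{j\in T\})$ changes $\Psi$ by at most $2b$. McDiarmid's inequality gives
$$\mathbb P(\Psi>\gamma N)\le e^{-\gamma^2N/(8b^2)}.\tag{8}$$

Consider the list
$$\mathcal L:=\{x\in\mathscr C:\ \Lambda_{T^c}(x)\ge-\gamma N,\ \ |T\cap\operatorname{supp}x|\ge\theta\beta N/2\}.$$
Let $\mathcal F$ be the event that some $x\in\mathcal L$ has $\Lambda_T(x)\ge-\gamma N$.

Condition on $T$ and on the noise and states outside $T$. This fixes $\Psi$ and $\mathcal L$, and $|\mathcal L|\le q^{\Psi+\gamma N}$. For each $x\in\mathcal L$, Markov's inequality gives
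$$\mathbb P\big(\Lambda_T(x)\ge-\gamma N\big)\le q^{\gamma N/2}B^{\theta\beta N/2}=q^{-5\gamma N/2}.$$
A union bound and (8) now yield
$$\mathbb P(\mathcal F)\le e^{-\gamma^2N/(8b^2)}+q^{-\gamma N/2}.\tag{9}$$

Finally, fix noise and states for which $\mathcal E_{\rm heavy}$ occurs, and choose a witness $x$. Over the choice of $T$, the variables
$$|T\cap\operatorname{supp}x|,\qquad \Lambda_T(x),\qquad \Lambda_{T^c}(x)$$
have means at least $\theta\beta N$, $0$ and $0$, respectively. Their variances are at most $\max(1,b^2)N$. By Chebyshev's inequality, $\mathcal F$ has conditional probability at least $1/2$ for large $N$. Hence $\mathbb P(\mathcal E_{\rm heavy})\le2\mathbb P(\mathcal F)$, and (9) proves the lemma. ∎

## Appendix C: Proof of Lemma 12

Put $h=1-C$. Choose $\zeta>0$ such that $\alpha:=h+3\zeta$ satisfies $m_1,m_2\ge\alpha n$ for large $n$. Choose $\delta>0$ so that
$$\delta<\min\{\delta_0,\ \alpha/4,\ \zeta/(2b)\},\qquad \varphi(\delta)<\alpha^2/64 .$$
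Set $\beta=\delta^2$ and $m=\lceil\alpha n/2\rceil$.

*Step 1: W.h.p., every codeword of weight at most $\beta n^2$ is supported on the union of at most $\delta n$ rows and at most $\delta n$ columns.*

Fix sets $I,J$ of size at most $\delta n$. Using only the columns of $H_1$ indexed by $I$, choose $m$ linearly independent coefficient vectors whose row combinations of $H_1$ vanish on $I$. Restricted to $I^c$, these combinations form a uniform matrix $H_1'$. Define $H_2'$ from $J$ in the same way. For every codeword $X$, the submatrix $X'=X_{I^c\times J^c}$ satisfies
$$H_1'X'H_2'^T=0.\tag{10}$$

Fix a matrix $X'$ of rank $r\ge1$, and let $r'=\min(r,m)$. Then $r'\ge\alpha r/2$. Some $r'$ columns of $H_1'X'$ are independent uniform vectors in $\mathbb F_q^m$.

If $H_1'X'$ has rank below $r'/2$, then at least $r'/2$ of these columns lie in the span of their predecessors, a space of dimension at most $m/2$. This has probability at most $2^{r'}q^{-r'm/4}$. If its rank is at least $r'/2$, then (10) has conditional probability at most $q^{-r'm/2}$. Altogether, (10) has probability at most
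$$2^{r+1}q^{-\alpha^2rn/16}.$$

A matrix of rank $r$ is determined by $r$ rows and $r$ columns that meet in a nonsingular submatrix. So at most $(nV_n(\delta))^{2r}$ such matrices have all rows and columns of weight at most $\delta n$. There are at most $V_n(\delta)^2$ pairs $(I,J)$. The probability that (10) holds for some pair and some nonzero matrix of this kind is thus at most
$$\sum_{r\ge1}\Big(4n^2\,V_n(\delta)^4\,q^{-\alpha^2n/16}\Big)^r\to0 .$$

Given a codeword of weight at most $\delta^2n^2$, let $I$ and $J$ index its rows and columns of weight above $\delta n$. Both sets have size at most $\delta n$. Outside the exceptional event just bounded, $X_{I^c\times J^c}=0$.

*Step 2: Each row and each column rejects every nonzero component codeword by a linear margin.*

Consider one row, with noise and state vectors $(z,s)$. By Hoeffding's inequality, $P(z\mid s)\ge q^{-(h+\zeta)n}$ except with probability $e^{-\Omega(n)}$. On this event, any vector $x$ whose log-likelihood ratio on that row exceeds $-\zeta n$ satisfies $P(z-x\mid s)>q^{-(h+2\zeta)n}$.

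There are at most $q^{(h+2\zeta)n}$ such vectors. Each nonzero one belongs to $\mathscr C_2$ with probability $q^{-m_2}\le q^{-(h+3\zeta)n}$. The same argument applies to columns and $\mathscr C_1$.

Let $\mathcal G$ be the event that, on every row and every column, every nonzero word of the corresponding component has log-likelihood ratio at most $-\zeta n$. A union bound over the $2n$ lines, followed by Markov's inequality, gives $c>0$ such that $\mathbb P(\mathcal G^c)\le e^{-cn}$ w.h.p.

*Step 3: The event $\mathcal G$ excludes $\mathcal E_{\rm light}$.*

Assume the conclusion of Step 1 and that both components have distance greater than $\delta n$. Let $X$ be a nonzero codeword of weight at most $\beta n^2$. Shrink the sets from Step 1 to an inclusion-minimal pair $(I,J)$ whose rows and columns cover the support of $X$.

The columns of $H_1$ indexed by $I$ are linearly independent. So for each $i\in I$, the row space of $H_1$ contains a vector $u^T$ that equals $1$ at $i$ and $0$ on $I\setminus\{i\}$. Then $u^TX$ belongs to $\mathscr C_2$ and agrees with row $i$ of $X$ outside $J$. It is nonzero, since otherwise $i$ could be removed from $I$. Likewise, each column in $J$ agrees outside $I$ with a nonzero word of $\mathscr C_1$.

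The sum of the log-likelihood ratios of these $|I|+|J|$ component words differs from $\Lambda(X)$ only through entries in $I\times J$. Each such entry contributes at most $3b$ to the difference. On $\mathcal G$, therefore,
$$\Lambda(X)\le-\zeta n(|I|+|J|)+3b|I||J|\le\Big(\tfrac32b\delta-\zeta\Big)n(|I|+|J|)<0 .$$
Thus $\mathcal E_{\rm light}\subseteq\mathcal G^c$. ∎
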